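\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\T{\mathbb{T}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\PSL{{\rm PSL}}
\def\PGL{{\rm PGL}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\fS{\mathfrak{S}}
\def\ep{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\newcommand{\pfrac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\pMatrix}[4]{\left(\begin{matrix}#1 & #2 \\ #3 & #4\end{matrix}\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
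\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Sums of four integers with odd partition number]{Sums of four integers \\ with odd partition number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every sufficiently large integer is a sum of four integers $n$ for which the partition number $p(n)$ is odd.
The same holds for the integers $n$ with $\ell\nmid p(n)$, for any prime $\ell$, and two summands suffice for at least $X/(\log X)^{\epsilon}$ of the integers up to $X$.
Products of two dissections of $1/\eta$ are used to build cusp forms modulo $\ell$ which are supported on the sumset and whose Galois representations have large image.
This reduces the problem to a binary one in which the sieve has arbitrarily small dimension.
\end{abstract}

\maketitle

\allowdisplaybreaks

\section{Introduction}

The partition function $p(n)$ is generated by the reciprocal of the Dedekind eta-function. With $e(x):=\exp(2\pi ix)$ we have
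\begin{equation} \label{eq:def-a}
	\frac{1}{\eta(24\tau)} = \sum_{D} a(D)\, e(D\tau), \qquad a(24n-1):=p(n),
\end{equation}
and $a(D):=0$ for all other $D$.
As real numbers these coefficients are very well understood.
Bruinier and Ono \cite{BO} wrote $Da(D)$ as a trace of singular invariants of discriminant $-D$.
Andersen \cite{Andersen} placed their formula in a family of trace formulas for harmonic Maass forms of weight $5/2$, the first of which has a multiple of $1/\eta$ as its shadow.

Much less is known about these traces modulo a prime $\ell$. Let
\[
	\cN_\ell := \{n\geq 0 : \ell\nmid p(n)\}.
\]
Parkin and Shanks \cite{PS} conjectured that $\cN_2$ has density $1/2$, but there is no prime $\ell$ for which $\cN_\ell$ is known to have positive density.
Progress has been of two kinds.
The first concerns progressions and residue classes.
Radu \cite{Radu1} completed the proof of Subbarao's conjecture by showing that $\cN_2$ (and also $\cN_3$) meets every arithmetic progression, and he proved an analogue for $\ell\geq 5$ in \cite{Radu2}.
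Ono and Swaminathan \cite{OS} treated parity in certain quadratic progressions, and Choi \cite{Choi} recently proved Newman's conjecture for moduli coprime to $6$.
The second concerns counting.
Bella\"iche, Green, and Soundararajan \cite{BGS} showed that $\cN_\ell$ has $\gg\sqrt X/\log\log X$ elements up to $X$.
For $\ell=2$ Wang \cite{Wang} has now obtained the lower bound $\gg X^{3/4}/(\log X\log\log X)$.

Here we study the additive structure of $\cN_\ell$.
Since $0$ and $1$ belong to $\cN_2$, the Parkin--Shanks conjecture and Schnirelmann's theorem predict that $\cN_2$ is an additive basis.
We prove an analogue of Lagrange's four squares theorem.
It is a special case of Theorem~\ref{thm:main} below.

\begin{theorem} \label{thm:1}
	Every sufficiently large integer can be written as $n_1+n_2+n_3+n_4$ with $p(n_1)$, $p(n_2)$, $p(n_3)$, and $p(n_4)$ all odd.
\end{theorem}

\begin{remark}
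	Theorem~\ref{thm:1} would not follow from Radu's theorem together with any lower bound of the form $X^{1-\epsilon}$.
	Indeed, for small $\epsilon>0$, the set of $n\geq1$ for which $n\sqrt2$ is within $n^{-\epsilon}$ of an integer has $\gg X^{1-\epsilon}$ elements up to $X$ and meets every progression, yet it is not a basis of any order.
\end{remark}

The main theorem applies to every prime, including $\ell=3$, and counts the ways of splitting an integer into two pairs.

\begin{theorem} \label{thm:main}
	Let $\ell$ be prime and let $\epsilon>0$. For all sufficiently large $n$ we have
	\begin{equation} \label{eq:main}
		\#\left\{ m : m\in \cN_\ell+\cN_\ell \ \text{ and } \ n-m\in\cN_\ell+\cN_\ell \right\} \geq \frac{n}{(\log n)^{\epsilon}}.
	\end{equation}
\end{theorem}

In particular, $\cN_\ell+\cN_\ell$ has at least $X/(\log X)^\epsilon$ elements up to $X$ when $X$ is large.
We expect that two summands suffice for every large integer, but our method does not prove this.
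It also does not improve the known bounds for the size of $\cN_\ell$ itself, and it does not treat the even values of $p(n)$.

The proof begins with the observation that the pole of $1/\eta$ can disappear modulo $\ell$ when two different dissections of it are multiplied together.
For example, let $P_0$ and $P_1$ be the even and odd parts of $P:=\sum p(n)x^n$, and let $A:=\sum_{n\geq1}\sum_{d\mid n} d\,x^n$.
Modulo $2$ we have $P_1\equiv xP'=AP$ and $A+A^2\equiv \sum_{n\geq0}x^{(2n+1)^2}\equiv x\prod(1-x^n)^{24}$, so
\begin{equation} \label{eq:example}
	P_0P_1 \equiv x\prod_{n\geq 1}(1-x^n)^{22} \pmod 2.
\end{equation}
Multiplying \eqref{eq:example} by $P^6$ gives the series $x\prod(1-x^{16n})$, so a version of Theorem~\ref{thm:1} with many more summands is elementary.
For four summands \eqref{eq:example} is of no help, because the Hecke operators act nilpotently on its right-hand side, whose support is therefore nearly as thin as the primes.
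We need products with much larger support.
Write
\[
	\cA := \{D : \ell\nmid a(D)\} = 24\,\cN_\ell-1.
\]
The next theorem shows that the sumset of $\cA$ has multiplicative structure.

\begin{theorem} \label{thm:structure}
	Let $\ell$ be prime and let $\delta>0$.
	There exist a set $\cP$ of primes of density at most $\delta$, a reduced residue class $\nu\bmod M$, and a finite set $C$ of positive integers with the following property.
	If $n\equiv\nu\pmod M$ is positive and squarefree and has no prime factor in $\cP$, then $cn\in\cA+\cA$ for some $c\in C$.
\end{theorem}

Several of our tools come from earlier work.
The strategy of \cite{BGS} is to multiply by a theta series, which gives information about the sum of $\cA$ and the squares; we multiply $1/\eta$ by itself instead.
To pass to cusp forms we use an eta-quotient as in Treneer's work \cite{Treneer}.
The description of non-zero coefficients by Chebotarev conditions goes back to Serre \cite{Serre} and was developed for non-eigenforms by Bella\"iche and Soundararajan \cite{BS}.
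The device of forcing a large Galois image by means of an auxiliary supercuspidal prime is that of the ``good dihedral primes'' of Khare and Wintenberger \cite{KW}.

In Section~\ref{sec:forms} we construct cusp forms which modulo $\ell$ are supported on $\cA+\cA$.
In Section~\ref{sec:galois} we study their coefficients and prove a more precise form of Theorem~\ref{thm:structure}.
Section~\ref{sec:proof} contains the sieve argument which proves Theorem~\ref{thm:main}.

\section{Dissections of $1/\eta$ and the construction of cusp forms} \label{sec:forms}

Fix the prime $\ell$, a number $0<\delta<1$, and an isomorphism $\C\cong\overline\Q_\ell$.
A complex number is called \emph{integral} if it is $\ell$-adically integral, and $\lambda$ denotes the maximal ideal of the ring of such numbers.

\subsection{The auxiliary prime}
Choose distinct primes
\begin{equation} \label{eq:ell-j}
	\ell_1,\ell_2,\ell_3 > \max(\ell,\,10,\,1+2/\delta),
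\end{equation}
and then a prime $b$ with
\begin{equation} \label{eq:b}
	b\equiv 1\pmod{24\ell}, \qquad b\equiv -1\pmod{\ell_1\ell_2\ell_3}.
\end{equation}
Let $S:=\{2,3,\ell,b\}$. An \emph{$S$-number} is a positive integer all of whose prime factors lie in $S$.

Let $G:=\PSL_2(\F_b)$.
For $j=1,2,3$ fix a character $\theta_j$ of order $\ell_j$ of the norm one subgroup of $\F_{b^2}^\times$, and let $\pi_j$ be the associated irreducible cuspidal representation of $G$.
It has dimension $b-1$. Its character equals $-1$ on the $b^2-1$ elements of order $b$, and it vanishes on the non-trivial elements of split tori.
In particular, each non-trivial character of a subgroup of order $b$ occurs exactly once in $\pi_j$.

Since $b\equiv1\pmod{24}$, the function $v_\infty(\tau):=\eta(\tau)/\eta(b\tau)$ transforms under $\Gamma_0(b)$ with weight $0$ and the quadratic character modulo $b$ (see \cite[Theorem~1.64]{Ono:Web}).
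Up to constants, its other $\SL_2(\Z)$-conjugates are the functions $\eta(\tau)/\eta((\tau+24j)/b)$ for $j\bmod b$.
These $b+1$ functions are linearly independent, since each has a pole at a cusp where the others vanish.
They span a representation $V$ of $G$, with action $v|\gamma:=v\circ\gamma$.
A basis of $V$ is given by $v_\infty$ and the functions
\begin{equation} \label{eq:v-x}
	v_x(\tau) := \eta(\tau)\sum_{D\equiv x\,(b)} a(D)\, e\pfrac{D\tau}{24b}, \qquad x\in\F_b.
\end{equation}
The translation $\tau\mapsto\tau+24$ fixes $v_\infty$ and multiplies $v_x$ by $e(x/b)$.

\begin{lemma} \label{lem:tensor}
	For each $y\in\F_b^\times$ there are integral numbers $K_y(x)$, for $x\in\F_b\setminus\{0,y\}$, such that $K_y(x_y)=1$ for some $x_y$ and such that
	\[
		w_y := \sum_{x\neq 0,y} K_y(x)\, v_x\otimes v_{y-x}
	\]
	lies in the sum of the $\pi_1$-, $\pi_2$-, and $\pi_3$-isotypic components of $V\otimes V$.
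\end{lemma}

\begin{proof}
The character of $V$ equals $1$ on the elements of order $b$, and it vanishes on the elements with no fixed point in $\mathbb P^1(\F_b)$.
So the multiplicity of $\pi_j$ in $V\otimes V$ is
\[
	\frac{2}{b(b^2-1)}\Big((b-1)(b+1)^2-(b^2-1)\Big) = 2.
\]
The $e(y/b)$-eigenspace of $\tau\mapsto\tau+24$ on $V\otimes V$ has the basis $v_\infty\otimes v_y$, $v_y\otimes v_\infty$, and $v_x\otimes v_{y-x}$ for $x\in\F_b$.
It meets the sum of the three isotypic components in a space of dimension $6$.
That space contains a non-zero vector whose four coordinates involving $v_\infty$ or $v_0$ vanish.
Divide this vector by a coordinate of largest $\ell$-adic absolute value.
\end{proof}

\subsection{Dissection modulo powers of $\ell$}
For $v\in V$ write $v/\eta=\sum_D c_v(D)e(D\tau/24b)$. By \eqref{eq:v-x} and the definition of $v_\infty$,
\begin{equation} \label{eq:exponents}
	c_v(D)=0 \quad \text{ unless } D>0 \text{ or } D\in\{-1,-b^2\}.
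\end{equation}
Let $t>1$ be a power of $\ell$, and define
\[
	\Lambda_r v(\tau) := \sum_{D\equiv r\,(t)} c_v(D)\, e\pfrac{D\tau}{24b}
	= \frac1t\sum_{j\bmod t} e\pfrac{-rj}{t}\, \frac v\eta\left(\tau+\frac{24bj}{t}\right).
\]

For $\gamma=\smat \alpha\beta cd\in\SL_2(\Z)$ with $c>0$ we have $\eta(\gamma\tau)=\ep(\gamma)\sqrt{c\tau+d}\,\eta(\tau)$.
By \cite[Chapter~4, Theorem~2]{Knopp}, the multiplier $\ep(\gamma)$ is the product of a root of unity depending only on $\gamma\bmod 24$ and a Jacobi symbol, namely $\pfrac dc$ for odd $c$ and $\big(\frac c{|d|}\big)$ for even $c$.
For fixed $c$ this symbol depends only on $d$ modulo $4\rad(c)$, where $\rad(c)$ is the product of the primes dividing $c$.
The square $\ep^2$ is trivial on $\Gamma(12)$.

\begin{lemma} \label{lem:dissect}
	If $\gamma=\smat\alpha\beta cd\in\Gamma_0(t^2)$ and $c>0$, then
	\[
		(\Lambda_r v)(\gamma\tau) = \ep(\gamma)^{-1}(c\tau+d)^{-1/2}\,\Lambda_{\alpha^2r}(v|\gamma)(\tau).
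	\]
\end{lemma}

\begin{proof}
Let $h=24bj/t$. Then $\gamma\tau+h=\gamma'(\tau+d^2h)$, where
\[
	\gamma' = \pMatrix{\alpha+hc}{\beta-hc\beta d-h^2cd^2}{c}{d-hcd^2}.
\]
Since $t^2\mid c$, the matrix $\gamma'$ lies in $\SL_2(\Z)$ and is congruent to $\gamma$ modulo $24b$, and $hc$ is divisible by $4\rad(c)$.
Hence $v|\gamma'=v|\gamma$ and $\ep(\gamma')=\ep(\gamma)$, which gives
\[
	\frac v\eta(\gamma\tau+h) = \ep(\gamma)^{-1}(c\tau+d)^{-1/2}\,\frac{v|\gamma}{\eta}(\tau+d^2h).
\]
Multiply by $e(-rj/t)/t$, sum over $j$, and use $\alpha d\equiv1\pmod t$.
\end{proof}

\subsection{The cusp forms}
Let $\cG$ be the set of newforms $g=\sum a_g(n)e(n\tau)$ of weight at least $2$ (and any character) such that
\begin{enumerate}
	\item the level of $g$ is an $S$-number, and
	\item the local component of $g$ at $b$ is a twist of a depth zero supercuspidal representation whose cuspidal type restricts on $\SL_2(\F_b)$ to one of $\pi_1,\pi_2,\pi_3$.
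\end{enumerate}
The set $\cG$ is stable under twisting by Dirichlet characters whose modulus is an $S$-number.

\begin{proposition} \label{prop:B}
	Let $y\in\F_b^\times$, and let $D_1\neq D_2$ be positive elements of $\cA$ with $D_1\equiv x_y$ and $D_1+D_2\equiv y\pmod b$.
	There is a cusp form $B=\sum c_B(n)e(n\tau)$ with integral coefficients which is a linear combination of forms $g(d\tau)$, with $g\in\cG$ and $d$ an $S$-number, and which satisfies
	\[
		c_B(D_1+D_2)\not\equiv0 \pmod\lambda, \qquad c_B(n)\equiv 0\pmod\lambda \quad\text{for } n\notin\cA+\cA.
	\]
\end{proposition}

\begin{proof}
Take $t>b^2(D_1+D_2)$, and define a linear map $\Pi$ on $V\otimes V$ by
\[
	\Pi(v\otimes v') := \Lambda_{D_1}v\cdot\Lambda_{D_2}v'.
\]
The group $\Gamma':=\Gamma(24)\cap\Gamma_1(t^2)$ is generated by its elements with $c>0$, and it maps onto $\SL_2(\F_b)$.
By Lemma~\ref{lem:dissect} we have
\begin{equation} \label{eq:equivariant}
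	\Pi(w)\big|_{-1}\gamma = \Pi(w|\gamma) \qquad\text{for } \gamma\in\Gamma'.
\end{equation}

We claim that $\Pi(w)$ vanishes at the cusp $\gamma\infty$ for every $\gamma\in\Gamma_0(t^2)$; we may assume that $c>0$.
If it did not, then Lemma~\ref{lem:dissect} would give exponents $D,D'$ as in \eqref{eq:exponents} with
\[
	D+D'\leq0, \qquad D\equiv\alpha^2D_1, \qquad D'\equiv\alpha^2D_2 \pmod t.
\]
Then $|D|,|D'|\leq b^2$, so the congruence $DD_2\equiv D'D_1\pmod t$ is an equality.
It follows that $D$ and $D'$ are both negative, and that $D_1/D_2\in\{1,b^{2},b^{-2}\}$.
This is impossible, since $D_1\neq D_2$ and $b\nmid D_1D_2$.

The eta-quotient
\[
	E(\tau) := \frac{\eta(\tau)^{24t^2}}{\eta(t^2\tau)^{24}} \equiv 1\pmod\ell
\]
is a holomorphic modular form of weight $12(t^2-1)$ on $\Gamma_0(t^2)$ which vanishes at every cusp whose denominator is not divisible by $t^2$ (see \cite[Theorems~1.64 and~1.65]{Ono:Web}).
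So for large $m$ the function $\Phi:=\Pi(w_y)E^m$ is a cusp form of weight at least $2$ on $\Gamma'\cap\Gamma(b)$.
By \eqref{eq:equivariant} and Lemma~\ref{lem:tensor}, it generates under $\Gamma'$ a sum of copies of the $\pi_j$.

Now pass to automorphic forms on $\GL_2$.
In every cuspidal representation in which $\Phi$ has a non-zero component, the vectors fixed by $1+bM_2(\Z_b)$ contain a cuspidal representation of $\GL_2(\F_b)$ which extends some $\pi_j$.
The local component at $b$ is therefore the depth zero supercuspidal representation of that type (see \cite[\S11.5]{BH}).
In classical terms, $B(\tau):=\Phi(24b\tau)$ is a linear combination of forms $g(d\tau)$ as in the statement.

Finally, $B$ has integral coefficients, and
\[
	B(\tau) \equiv \sum_{D,D'} K_y(D)\,a(D)\,a(D')\,e\big((D+D')\tau\big) \pmod\lambda,
\]
where the sum is over $D\equiv D_1$ and $D'\equiv D_2\pmod t$ with $b\nmid DD'$ and $D+D'\equiv y\pmod b$.
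Modulo $\lambda$ this series is supported on $\cA+\cA$.
By the choice of $t$, its coefficient at $D_1+D_2$ is the single term $a(D_1)a(D_2)$.
\end{proof}

To find suitable $D_1$ and $D_2$ we use two theorems of Radu.
There is no arithmetic progression on which $p(n)$ vanishes modulo $2$, and none on which it vanishes modulo $3$ \cite{Radu1}.
If $\ell\geq5$ and $p(An+A')\equiv0\pmod\ell$ for all $n\geq 0$, where $0\leq A'<A$, then $\pfrac{1-24A'}{\ell}\neq1$ \cite{Radu2}.
Applying these results to subprogressions, we find that
\begin{equation} \label{eq:radu}
	\parbox{0.82\textwidth}{if $24\ell\mid M_0$ and $D\equiv23\pmod{24}$, and if $\pfrac{-D}{\ell}=1$ in the case $\ell\geq5$, then the class $D\bmod M_0$ contains infinitely many elements of $\cA$.}
\end{equation}
Call an integer $x$ \emph{admissible} if $x\equiv22\pmod{24}$, if $b\nmid x$, and if, in the case $\ell\geq5$, the class $-x$ is a sum of two non-zero squares modulo $\ell$.

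\begin{proposition} \label{prop:psi}
	Let $x$ be admissible, and let $M_0$ be an $S$-number divisible by $24b\ell$.
	There are an $S$-number $s$ and a finite linear combination $\psi(n)=\sum_{g\in\cG}\beta_g\,a_g(n)$, defined for $n$ coprime to $6b\ell$, such that $\psi$ takes integral values, $\psi\not\equiv0\pmod\lambda$, and
	\[
		\psi(n)\not\equiv0\pmod\lambda \quad\Longrightarrow\quad sn\in\cA+\cA \ \text{ and } \ sn\equiv x\pmod{M_0}.
	\]
\end{proposition}

\begin{proof}
Let $y:=x\bmod b$.
By \eqref{eq:radu} there is a positive $D_1\in\cA$ with $D_1\equiv x_y\pmod b$ such that, if $\ell\geq 5$, both $-D_1$ and $D_1-x$ are non-zero squares modulo $\ell$.
By \eqref{eq:radu} again, there is a $D_2>D_1$ in $\cA$ with $D_2\equiv x-D_1\pmod{M_0}$.
Let $B$ be as in Proposition~\ref{prop:B}, and write $D_1+D_2=sn_0$, where $s$ is an $S$-number and $(n_0,6b\ell)=1$.
Set $\psi(n):=c_B(sn)$ if $n\equiv n_0\pmod{M_0}$, and $\psi(n):=0$ otherwise.
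Detecting the congruence with characters modulo $M_0$ shows that $\psi$ has the required form.
\end{proof}

\section{Galois representations and the proof of Theorem \ref{thm:structure}} \label{sec:galois}

For $g\in\cG$ let $\rho_g$ be the associated $\ell$-adic representation of $G_\Q:=\mathrm{Gal}(\overline\Q/\Q)$.
It is unramified outside $S$, and $\tr\rho_g(\mathrm{Frob}_q)=a_g(q)$ for primes $q\notin S$.
By local-global compatibility \cite{Carayol1}, its restriction to a decomposition group at $b$ is a twist of the representation induced from a tame character of the unramified quadratic extension.
The restriction of this character to inertia is determined by the cuspidal type.

More precisely, fix an element $\sigma$ of the inertia group at $b$ which generates tame inertia, and suppose that $g$ has type $\pi_j$.
Then the projective image of inertia is generated by $\rho_g(\sigma)$, and the ratio of the eigenvalues of $\rho_g(\sigma)$ is $\zeta_j^{\pm1}$.
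Here $\zeta_j$ is a root of unity of order $\ell_j$ which depends only on $j$.
Since $b\equiv-1\pmod{\ell_j}$, a Frobenius element at $b$ conjugates the projective image of $\sigma$ to its inverse.
Since $\ell_j\neq\ell$, these statements remain true modulo $\lambda$.

\begin{lemma} \label{lem:large}
	For $g\in\cG$, the projective image of $\rho_g\bmod\lambda$ is conjugate to $\PSL_2(\F_Q)$ or $\PGL_2(\F_Q)$ for some power $Q>9$ of $\ell$.
\end{lemma}

\begin{proof}
We use Dickson's classification of the finite subgroups of $\PGL_2(\overline\F_\ell)$ (see \cite[Theorem~2.47]{DDT}).
The image contains an element of order $\ell_j>10$ which is conjugate to its inverse.
So it is not contained in a Borel subgroup, and it is not $A_4$, $S_4$, or $A_5$.
Suppose that it is dihedral.
Its cyclic subgroup of index $2$ contains the image of $\sigma$, but not that of Frobenius at $b$.
This subgroup therefore cuts out a quadratic field which is unramified outside $6\ell$ and in which $b$ is inert.
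But such a field lies in $\Q(e(1/24\ell))$, where $b$ splits completely by \eqref{eq:b}.
Only the groups in the statement remain, and $\ell_j\mid Q^2-1$ gives $Q>9$.
\end{proof}

The function $\psi$ of Proposition~\ref{prop:psi} involves several newforms, whose contributions may cancel.
We deal with this by passing to a minimal quotient of the Hecke algebra.

Let $O$ be the ring of integers in a sufficiently large finite extension of $\Q_\ell$, with residue field $\F$.
Let $g$ run through the newforms occurring in $\psi$, and define the elements
\[
	T(\gamma):=(\tr\rho_g(\gamma))_g \quad (\gamma\in G_\Q), \qquad T_n:=(a_g(n))_g
\]
of $\prod_gO$.
Let $\T$ be the $O$-algebra generated by the $T(\gamma)$.
By the Chebotarev density theorem, $\T$ is spanned by the $T_n$ with $n$ squarefree and coprime to $6b\ell$.
So $T_n\mapsto\psi(n)$ defines an $O$-linear map $\T\to O$.
Its reduction is a non-zero linear functional on $\overline\T:=\T\otimes\F$, which we also call $\psi$.
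The residual representations are absolutely irreducible by Lemma~\ref{lem:large}, so by \cite[Th\'eor\`eme~2]{Carayol2} there is a representation $\rho:G_\Q\to\GL_2(\overline\T)$ with trace $T$, unramified outside $S$.

For a finite (possibly empty) product $c=T(\gamma_1)\cdots T(\gamma_r)$, define the ring
\[
	R_c := \overline\T\big/\{z\in\overline\T : \psi(cz\overline\T)=0\}.
\]
Choose $c$ so that $R:=R_c$ is non-zero and of minimal dimension over $\F$.
For each $\gamma\in G_\Q$ we have an isomorphism of modules $R_{cT(\gamma)}\cong T(\gamma)R$.
By minimality,
\begin{equation} \label{eq:zero-or-unit}
	\text{each $T(\gamma)$ is either zero or a unit in $R$.}
\end{equation}
Let $\Gamma$ denote the image of $G_\Q$ in $\GL_2(R)$.

\begin{lemma} \label{lem:rigid}
	There are a finite field $\F_Q$ and a ring homomorphism $\iota:\F_Q\to R$ such that, after conjugation,
	\begin{equation} \label{eq:sandwich}
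		\iota(\SL_2(\F_Q)) \subseteq \Gamma \subseteq R^\times\cdot\iota(\GL_2(\F_Q)).
	\end{equation}
	Moreover, $\F_Q$ has a subfield $\F_{Q_0}$ with $Q_0\geq2/\delta$ and $\iota(\F_{Q_0})\subseteq\F$.
\end{lemma}

\begin{proof}
Write $R=\prod_iR_i$, where each $R_i$ is a local $\F$-algebra with residue field $\F$.
Each residual representation is the reduction of some $\rho_g$.
Let $\overline\Gamma$ be the projective residual image for $i=1$. By Lemma~\ref{lem:large} we may identify it with $\PSL_2(\F_Q)$ or $\PGL_2(\F_Q)$.

We first show that the kernel of $\Gamma\to\overline\Gamma$ consists of scalars.
Let $Z$ be the set of elements of $\Gamma$ of trace zero.
By \eqref{eq:zero-or-unit}, membership in $Z$ can be tested in any one residue field.
The trace zero elements of $\SL_2(\F_\ell)$ span the trace zero matrices, so by Lemma~\ref{lem:large} and Nakayama's lemma $Z$ spans the module of trace zero matrices over $R$.
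If $h$ lies in the kernel, then $Zh=Z$. Thus $\tr(zh)=0$ for every $z$ of trace zero, and $h$ is scalar.

It follows that the last term $H$ of the derived series of $\Gamma$ is a perfect central extension of $\PSL_2(\F_Q)$.
For $Q>9$ the universal central extension of this group is $\SL_2(\F_Q)$ (see \cite{Steinberg}).
So $H$ is the image of a representation $\rho':\SL_2(\F_Q)\to\SL_2(R)$.
Let $\rho_i'$ be its component over $R_i$.
The reduction of $\rho'_i$ has non-solvable image, since $\Gamma/H$ is solvable.
It is therefore absolutely irreducible, and so it is the standard representation composed with an embedding $\iota_i:\F_Q\to\F$ (see \cite{Steinberg} again).

We claim that $\tr\rho_i'(h)=\iota_i(\tr h)$ holds in $R_i$ for all $h\in\SL_2(\F_Q)$.
If the order of $h$ is coprime to $\ell$, then $\rho_i'(h)$ is diagonalizable over $R_i\otimes\overline\F$ with eigenvalues in $\overline\F$, and the claim follows.
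Otherwise $\pm h$ is unipotent. In the Borel subgroup containing $h$, choose an element $h'$ whose eigenvalues are not fourth roots of unity.
Then $\tr h'\neq0$, and $h'$, $hh'$, $hh'^{-1}$ have order coprime to $\ell$.
The claim for $h$ now follows from the identity $\tr(h)\tr(h')=\tr(hh')+\tr(hh'^{-1})$, which holds in $\SL_2$ over any ring.

By \cite[Th\'eor\`eme~1]{Carayol2}, we may therefore conjugate so that $\rho'=\iota:=(\iota_i)_i$.
Each $\gamma\in\Gamma$ acts by conjugation on $H$ modulo its center, and hence on the perfect group $H$, in the same way as $\iota(\gamma')$ for some $\gamma'\in\GL_2(\F_Q)$.
Since $H$ spans $M_2(R)$, the matrix $\gamma\,\iota(\gamma')^{-1}$ is scalar. This proves \eqref{eq:sandwich}.

By \eqref{eq:sandwich}, the projective order of $\sigma$ is the same in every residual representation, so these all come from the same type $\pi_j$.
Also, $\tr\rho(\sigma)^2/\det\rho(\sigma)=\iota(\xi_0)$ for some $\xi_0\in\F_Q$.
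Hence $\iota_i(\xi_0)\equiv\zeta_j+\zeta_j^{-1}+2\pmod\lambda$ for every $i$, and so $\iota(\xi_0)\in\F$.
Let $\F_{Q_0}:=\F_\ell(\xi_0)$.
Then $\ell_j\mid Q_0^2-1$, and \eqref{eq:ell-j} gives $Q_0\geq\ell_j-1\geq2/\delta$.
\end{proof}

By a \emph{Chebotarev set} we mean the set of primes outside $S$ whose Frobenius lies in a given non-empty union of conjugacy classes, in the Galois group of a finite extension of $\Q$ unramified outside $S$.
The following proposition is the form of Theorem~\ref{thm:structure} that we need.

\begin{proposition} \label{prop:structure}
	Let $x$ be admissible, and let $M_0$ be an $S$-number divisible by $24b\ell$.
	There exist $S$-numbers $s$ and $M$ with $M_0\mid M$, an integer $\nu$ coprime to $M$ with $s\nu\equiv x\pmod{M_0}$, a Chebotarev set $\cP$ of density at most $\delta$, and an integer $r_0$, with the following property.

	Let $r\geq r_0$, let $L$ be an $S$-number divisible by $M$, and let $\cC_0$ be the set of primes $q\equiv1\pmod L$.
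	Then there are Chebotarev sets $\cC_1,\dots,\cC_r$ and a finite partition of $\cC_0$ into Chebotarev sets $\cC_{0,\xi}$, of relative densities $\delta_\xi$, such that:
	\begin{enumerate}
		\item If $q_j\in\cC_j$ for $0\leq j\leq r$, then $q_0\cdots q_r\equiv1\pmod L$.
		\item Suppose that $n\equiv\nu\pmod M$ is positive and squarefree and has no prime factor in $\cP$.
		There is a set $J(n)$ of indices with $\sum_{\xi\in J(n)}\delta_\xi\leq\delta$ such that
		\[
			s\,q_0\cdots q_r\,n\in\cA+\cA
		\]
		whenever $q_0\in\cC_{0,\xi}$ with $\xi\notin J(n)$, $q_j\in\cC_j$ for $j\geq1$, and $q_0\cdots q_rn$ is squarefree.
	\end{enumerate}
\end{proposition}

\begin{proof}
Let $s$ and $\psi$ be as in Proposition~\ref{prop:psi}, and keep the notation above, with $H=\iota(\SL_2(\F_Q))$.
Among the $Q^3-Q$ matrices over $\F_Q$ with a given non-zero determinant, the number with a given trace is positive and at most $Q^2+Q$.
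Let $\cP$ be the set of primes $q\notin S$ with $T_q=0$ in $R$.
By \eqref{eq:sandwich} its density is at most $1/(Q-1)\leq\delta$.

By \eqref{eq:sandwich} the group $\Gamma/H$ is abelian, and taking the scalar factor defines a homomorphism $\chi:\Gamma/H\to R^\times/\iota(\F_Q^\times)$.
By the Kronecker--Weber theorem, the map $G_\Q\to\Gamma/H$ factors through $(\Z/M\Z)^\times$ for some $S$-number $M$, which we take to be divisible by $M_0$.
For $q\notin\cP\cup S$ the element $T_q$ lies in the coset $\chi(\mathrm{Frob}_q)$.
So for squarefree $n$ with no prime factor in $\cP\cup S$,
\begin{equation} \label{eq:coset}
	\text{the class of $T_n$ in $R^\times/\iota(\F_Q^\times)$ depends only on $n\bmod M$.}
\end{equation}

Since $H$ is perfect, the commutator subgroup of $G_\Q$ maps onto $H$.
Every coset of $H$ in $\Gamma$ contains an element whose trace is a unit.
So we may append one factor to $c=T(\gamma_1)\cdots T(\gamma_r)$, without changing $R$, to arrange that $\gamma_1\cdots\gamma_r$ lies in the commutator subgroup.
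Let $r_0$ be the resulting number of factors, and let $\psi_c(z):=\psi(cz)$, which is a non-zero functional on $R$.
For $r>r_0$ we append elements of the commutator subgroup whose trace is $1$ in $R$. This does not change $\psi_c$.

Choose a squarefree $\nu$ coprime to $6b\ell$ with $\psi_c(T_\nu)\neq0$. It has no prime factor in $\cP$.
The map
\[
	\Psi:\F_Q\to\F, \qquad \Psi(\xi):=\psi_c\big(T_\nu\,\iota(\xi)\big)
\]
satisfies $\Psi(1)\neq0$, and its kernel is an $\F_{Q_0}$-subspace by Lemma~\ref{lem:rigid}.
So the kernel has at most $Q/Q_0$ elements.

For $1\leq j\leq r$ let $\cC_j$ be the set of primes whose Frobenius is conjugate to $\gamma_j$ in the compositum of $\Q(e(1/L))$ and the field cut out by $\rho$. Then (1) holds.
The Frobenius elements of the primes in $\cC_0$ are equidistributed in $H$.
So the sets
\[
	\cC_{0,\xi}:=\{q\in\cC_0 : T_q=\iota(\xi) \text{ in } R\}, \qquad \xi\in\F_Q,
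\]
partition $\cC_0$, and $0<\delta_\xi\leq1/(Q-1)$.
For $n$ as in (2), we have $T_n=T_\nu\,\iota(\xi_n)$ with $\xi_n\neq0$ by \eqref{eq:coset}.
If $q_0\in\cC_{0,\xi}$, $q_j\in\cC_j$ for $j\geq1$, and $q_0\cdots q_rn$ is squarefree, it follows that
\[
	\psi(q_0\cdots q_rn) \equiv \Psi(\xi\xi_n) \pmod\lambda.
\]
Let $J(n):=\{\xi:\Psi(\xi\xi_n)=0\}$.
Then $\sum_{\xi\in J(n)}\delta_\xi\leq2/Q_0\leq\delta$, and (2) follows from Proposition~\ref{prop:psi}.
The same proposition, with $n=\nu$ and $\xi=1$, gives $s\nu\equiv x\pmod{M_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Apply Proposition~\ref{prop:structure} with any admissible $x$, and with $r=r_0$ and $L=M$.
Fix distinct primes $q_j\in\cC_j$ for $j\geq1$ and $q_{0,\xi}\in\cC_{0,\xi}$ for each $\xi$, and add them to $\cP$.
Let $C$ consist of the numbers $sq_{0,\xi}q_1\cdots q_r$.
Since $\delta<1$, each set $J(n)$ omits some $\xi$.
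\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

Let $N:=24n-4$, where $n$ is the integer in Theorem~\ref{thm:main}.
We will show that, if $\delta$ is smaller than an absolute constant, then
\begin{equation} \label{eq:goal}
	\#\{y : y\in\cA+\cA \ \text{ and } \ N-y\in\cA+\cA\} \geq N(\log N)^{-4\delta-o(1)}
\end{equation}
as $N\to\infty$. Writing $y=24m-2$ and taking $\delta<\epsilon/4$ then gives \eqref{eq:main}.

\subsection{Local conditions}
If $\ell\geq5$, then every class modulo $\ell$ is a sum of four non-zero squares, by the Cauchy--Davenport theorem.
So for every $\ell$ there is an $x$, depending only on $N\bmod 24b\ell$, such that $x$ and $N-x$ are both admissible.
Apply Proposition~\ref{prop:structure} to $x$ with $M_0=24b\ell$, and call the resulting data $s_2,M_2,\nu_2,\cP_2$.
The class of $N-s_2\nu_2$ modulo $s_2M_2$ is admissible.
Apply the proposition to this class with $M_0=s_2M_2$, and call the resulting data $s_1,M_1,\nu_1,\cP_1$.
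With $L:=s_1M_1$, $x_1:=s_1\nu_1$, and $x_2:=N-x_1$, we have
\begin{equation} \label{eq:local}
	s_iM_i\mid L, \qquad x_i\equiv s_i\nu_i\pmod{s_iM_i} \qquad (i=1,2).
\end{equation}
Fix an $r\geq1$ which is large enough for both applications.
For these $r$ and $L$ we obtain sets $\cC_j^{(i)}$, $\cC^{(i)}_{0,\xi}$, and $J_i(n)$.

Only finitely many sets of data arise as $N$ varies, so we may regard the data as fixed.
In what follows $N$ is sufficiently large in terms of the data.
\emph{Implied constants are absolute unless they carry the subscript $*$}, in which case they may depend on the data.

Let $Y:=(\log N)^{10}$ and $T:=Y^{r+1}$.
Let $\cM_i$ be the set of products $q_0\cdots q_r$ with
\[
	q_j\in\cC_j^{(i)}, \qquad q_j\nmid N, \qquad 2^{2j+i}Y<q_j\leq\left(1+\tfrac1{r+1}\right)2^{2j+i}Y.
\]
The elements of $\cM_i$ are squarefree, congruent to $1$ modulo $L$, and within a factor $3$ of one another.
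Every element of $\cM_1$ is coprime to every element of $\cM_2$.
Since $N$ has $O(\log N)$ prime factors, the Chebotarev density theorem gives
\begin{equation} \label{eq:size-M}
	\#\cM_i\asymp_*\frac{T}{(\log Y)^{r+1}}, \qquad H_i:=\sum_{m\in\cM_i}\frac1m\asymp_*\frac1{(\log Y)^{r+1}}.
\end{equation}

Let $\cQ$ consist of the primes in $\cP_1\cup\cP_2$ together with all primes $q\leq Y^2$ outside $S$.
Call a positive integer \emph{sifted} if it has no prime factor in $\cQ$.
By a \emph{solution} we mean a quadruple $(m_1,m_2,n_1,n_2)$, with $m_i\in\cM_i$ and $n_i$ sifted, such that
\begin{equation} \label{eq:solution}
	s_1m_1n_1+s_2m_2n_2=N, \qquad s_in_i\equiv x_i\pmod L \qquad (i=1,2).
\end{equation}
In a solution $n_i$ is coprime to $m_i$, and $n_i\equiv\nu_i\pmod{M_i}$ by \eqref{eq:local}.
Define
\[
	U:=\prod_{\substack{q\in\cQ\\ q\leq N}}\left(1-\frac1q\right), \qquad
	\fS:=\prod_{\substack{q\in\cQ\\ q\mid N}}\left(1-\frac1q\right)^{-1}, \qquad
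	W:=\frac NL\,U^2\fS\,H_1H_2.
\]
Since $\cP_1\cup\cP_2$ has density at most $2\delta$, we have $U\geq(\log N)^{-2\delta-o(1)}$ and, for fixed $0<\alpha<1$,
\begin{equation} \label{eq:thin}
	\sum_{\substack{q\in\cQ\\ N^\alpha<q\leq N}}\frac1q \leq 2\delta\log\frac1\alpha+o(1).
\end{equation}

\subsection{Counting solutions}
We use two standard consequences of Brun's sieve (see Theorems~2.2 and~2.5 of \cite{HR}).
From an interval of length $X$ remove $\omega(q)\leq3$ residue classes modulo each prime $q$ with $5\leq q\leq z$.
If $z\leq X$, then the number of integers which remain is
\begin{equation} \label{eq:sieve}
	\ll X\prod_{5\leq q\leq z}\left(1-\frac{\omega(q)}q\right).
\end{equation}
Moreover, there is an absolute constant $u>1$ such that the corresponding lower bound holds when $z\leq X^{1/u}$ and $X$ is large.

\begin{lemma} \label{lem:lower}
	If $\delta$ is smaller than an absolute constant, then there are $\gg W$ solutions in which $n_1$ and $n_2$ are squarefree.
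\end{lemma}

\begin{proof}
Fix $m_1$ and $m_2$, and let $X:=N/(Lm_1m_2)$.
The pairs of positive integers satisfying \eqref{eq:solution} are
\[
	n_1=n_1^0+\frac{Lm_2}{s_1}k, \qquad n_2=n_2^0-\frac{Lm_1}{s_2}k,
\]
where $k$ runs through an interval of length $X$.
For $q\in\cQ$ the condition $q\nmid n_1n_2$ removes $\omega(q)$ classes of $k$, where $\omega(q)=1$ if $q\mid Nm_1m_2$ and $\omega(q)=2$ otherwise.

Let $0<\beta<1/(2u)$ be an absolute constant to be chosen below, and assume that $\delta\log(2/\beta)\leq1$.
By \eqref{eq:thin},
\[
	\prod_{\substack{q\in\cQ\\ q\leq z}}\left(1-\frac{\omega(q)}q\right)\asymp U^2\fS \qquad\text{for } X^\beta\leq z\leq X,
\]
with constants that do not depend on $\beta$.
Take $z=X^{1/u}$.
There are $\gg XU^2\fS$ values of $k$ for which $n_1n_2$ has no prime factor $q\leq z$ in $\cQ$.
From these we discard the $k$ for which some $n_i$ is divisible by a prime $q>z$ in $\cQ$.

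Suppose first that $z<q\leq X^{1-\beta}$. Then $k$ lies in one class modulo $q$, and we apply \eqref{eq:sieve} with the primes up to $X^\beta$.
By \eqref{eq:thin} the number discarded is
\[
	\ll XU^2\fS\sum_{\substack{q\in\cQ\\ z<q\leq N}}\frac1q \ll \delta\, XU^2\fS.
\]

Now suppose that $n_i=qd$ with $q>X^{1-\beta}$.
Then $d\leq X^{2\beta}<z$, so $d$ has no prime factor in $\cQ\cup S$. In particular, $d$ is coprime to $Lm_1m_2$, and $k$ lies in one class modulo $d$.
Within that class, each prime $q'\leq z$ in $\cQ$ removes $\omega(q')$ classes.
Each prime $q'\leq z$ outside $\cQ\cup S$ removes one class, because $n_i/d$ is a prime larger than $z$.
We apply \eqref{eq:sieve} and bound the sum of $1/d$ by an Euler product. By \eqref{eq:thin}, the number discarded is
\[
	\ll XU^2\fS \prod_{\substack{q'\leq z\\ q'\notin\cQ\cup S}}\left(1-\frac1{q'}\right)\prod_{\substack{q'\leq X^{2\beta}\\ q'\notin\cQ\cup S}}\left(1-\frac1{q'}\right)^{-1}
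	\ll \beta\,XU^2\fS.
\]

Choosing first $\beta$ and then $\delta$ small enough, we are left with $\gg XU^2\fS$ solutions.
If a sifted $n_i$ is not squarefree, then it is divisible by $q^2$ for some prime $q$ with $Y^2<q\leq\sqrt N$.
This happens for $\ll X/Y^2+\sqrt N=o(XU^2)$ values of $k$.
Summing over $m_1$ and $m_2$ completes the proof.
\end{proof}

\subsection{Removing the exceptional solutions}
Consider a solution in which $n_1$ and $n_2$ are squarefree.
Call it \emph{$i$-exceptional} if the prime factor $q_0$ of $m_i$ lies in $\cC^{(i)}_{0,\xi}$ for some $\xi\in J_i(n_i)$.
The set $J_i(n_i)$ depends on the factorization of $n_i$ in a way that the sieve cannot follow.
Nevertheless, upper bounds suffice to show that such solutions are rare.

\begin{lemma} \label{lem:upper}
	For $i=1,2$, the number $Z_i$ of $i$-exceptional solutions is $\ll\sqrt\delta\,W$.
\end{lemma}

\begin{proof}
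By symmetry we may take $i=1$.
Let $\cM_{1,\xi}$ be the set of elements of $\cM_1$ with $q_0\in\cC^{(1)}_{0,\xi}$, so that $\#\cM_{1,\xi}\sim\delta_\xi\,\#\cM_1$.
Let $\mu$ be the least element of $\cM_1$.
Let $F_\xi(n)$ be the number of solutions with $n_1=n$ and $m_1\in\cM_{1,\xi}$.

By \eqref{eq:sieve}, there are $\ll NU/(L\mu)$ sifted integers $n\leq N/(s_1\mu)$ with $s_1n\equiv x_1\pmod L$.
We have $Z_1\leq\sum_n\sum_{\xi\in J_1(n)}F_\xi(n)$, where $n$ runs through the squarefree ones.
The Cauchy--Schwarz inequality with weights $\delta_\xi$ gives
\begin{equation} \label{eq:cauchy}
	Z_1^2 \ll \delta\,\frac{NU}{L\mu}\sum_\xi\frac1{\delta_\xi}\sum_nF_\xi(n)^2.
\end{equation}
We will show that
\begin{equation} \label{eq:second-moment}
	\sum_nF_\xi(n)^2 \ll \frac{N}{L\mu}\,U^3\fS^2H_2^2\,(\#\cM_{1,\xi})^2.
\end{equation}
Since $\sum_\xi\delta_\xi=1$ and $\#\cM_1\leq3\mu H_1$, this and \eqref{eq:cauchy} give $Z_1^2\ll\delta W^2$.

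Expanding the square leads to a sum over $m_1,m_1'\in\cM_{1,\xi}$ and $m_2,m_2'\in\cM_2$.
Each term counts integers $n\leq N/(s_1\mu)$ with $s_1n\equiv x_1\pmod L$ for which
\[
	n, \qquad \frac{N-s_1m_1n}{s_2m_2}, \qquad \frac{N-s_1m_1'n}{s_2m_2'}
\]
are all sifted integers. Let $d:=(m_2,m_2')$.

We first treat the terms with $d>1$ or $m_1=m_1'$.
Since $n$ lies in at most one class modulo $m_2m_2'/d$, every term is $\ll_*Nd/T^3$.
It vanishes unless $m_1\equiv m_1'\pmod d$, because $(N,d)=1$.
If $d>1$ then $Y<d\ll_*T$, and there are $\ll_*T^4/d^3$ non-zero terms with this value of $d$.
There are $\ll_*T^3$ terms with $d=1$ and $m_1=m_1'$.
Together these terms contribute $\ll_*NT/Y$.
This is negligible, since by \eqref{eq:size-M} and the bound $U\gg1/\log N$ the right-hand side of \eqref{eq:second-moment} is $\gg_*NT/(\log N)^4$.

Now suppose that $d=1$ and $m_1\neq m_1'$.
Then $n$ runs through a progression of length $N/(L\mu m_2m_2')$.
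A prime $q\in\cQ$ which does not divide $m_1m_1'm_2m_2'$ removes the classes
\[
	n\equiv0, \qquad s_1m_1n\equiv N, \qquad s_1m_1'n\equiv N \pmod q.
\]
There are three such classes if $q\nmid N(m_1-m_1')$, one if $q\mid N$, and two otherwise.
The primes dividing $m_1m_1'm_2m_2'$ exceed $Y$, so omitting them changes the product in \eqref{eq:sieve} by a factor $1+o(1)$.
The term is therefore
\[
	\ll\frac{N}{L\mu m_2m_2'}\,U^3\fS^2f(m_1-m_1'), \qquad\text{where } f(h):=\sum_{\substack{k\mid h\\ (k,6b\ell)=1}}\frac1k.
\]

It remains to show that the mean of $f(m_1-m_1')$ over distinct $m_1,m_1'\in\cM_{1,\xi}$ is $\ll1$.
The divisors $k>\sqrt Y$ contribute $o(1)$, by the divisor bound.
For $k\leq\sqrt Y$, the condition $k\mid m_1-m_1'$ places the prime factor $q_0$ of $m_1$ in one reduced class modulo $k$, once the other primes are fixed.
By the Brun--Titchmarsh theorem, it holds for a proportion $\ll_*1/\varphi(k)$ of the pairs.
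For fixed $k$ the proportion tends to $1/\varphi(k)$, because the field defining $\cC^{(1)}_{0,\xi}$ is unramified outside $S$ and hence linearly disjoint from $\Q(e(1/k))$.
By dominated convergence the mean is at most $\sum_k1/(k\varphi(k))+o(1)\ll1$.
This proves \eqref{eq:second-moment}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implied constants in Lemmas~\ref{lem:lower} and~\ref{lem:upper} are absolute.
So for small $\delta$ there are $\gg W$ solutions with $n_1$ and $n_2$ squarefree which are neither $1$-exceptional nor $2$-exceptional.
For each of them, Proposition~\ref{prop:structure} shows that
\[
	y:=s_1m_1n_1 \qquad\text{and}\qquad N-y=s_2m_2n_2
\]
both lie in $\cA+\cA$.
The integer $y$ determines the solution, since $m_1$ and $m_2$ are the parts of $y$ and $N-y$ composed of primes $q\leq Y^2$ outside $S$.
Finally, $W\geq N(\log N)^{-4\delta-o(1)}$ by \eqref{eq:size-M} and the lower bound for $U$.
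This proves \eqref{eq:goal}, and with it Theorems~\ref{thm:1} and~\ref{thm:main}.
\end{proof}

\end{document}
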